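\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Large fillings in nilpotent groups of fixed class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For every $c\ge 2$ and every $d\ge 3$, we construct a nilpotent group
  of class $c$ containing $d$-cycles of mass $V$ whose filling volume
  is at least of order $V^{(c+2)/3}$.  When $d$ is odd, the exponent
  improves to $(c+1)/2$, up to a logarithmic factor.  Thus the filling
  exponents of nilpotent groups of a fixed class do not tend to $1$ as
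  the dimension grows, contrary to a suggestion of Pallier, and
  Wenger's exponent for Carnot groups is optimal up to a universal
  factor in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely generated nilpotent group of class $c$
is bounded by a polynomial of degree $c+1$, and free nilpotent groups
attain this degree \cite{GHR}.  Much less is known about how the class
controls the function $\FV^{d+1}$, which measures the volume needed to
fill $d$-cycles.  Gromov sketched an argument that it is polynomially
bounded \cite{GroAII}, and proofs in various degrees of generality were
given by Riley \cite{Riley}, Wenger \cite{Wenger}, and Pallier
\cite{Pallier}.  The \emph{filling exponent}
$$e_d(\Gamma):=\limsup_{V\to\infty}\frac{\log \FV^{d+1}_\Gamma(V)}{\log V}$$
is therefore bounded above.  For a lattice $\Gamma$ in a Carnot group
of class $c$, Wenger's theorem gives
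\begin{equation}\label{eq:wenger}
  e_d(\Gamma)\le 1+\frac{c^d}{1+c+\dots+c^{d-1}}
  =c+\frac{1}{1+c+\dots+c^{d-1}}.
\end{equation}

When $d$ is large, the exponents that have been computed are far below
this bound.  Free abelian groups of rank greater than $d$ have
$e_d=1+1/d$.  Young showed that the Heisenberg groups have
$e_d\le 1+2/d$ \cite{YoungFING, YoungHeis} and that the jet group
$J^{c-1}(\R^d)$, which has class $c$, has $e_d=1+c/d$ \cite{YoungFING}.
The exponents found by Gruber for the quaternionic and octonionic
Heisenberg groups are also of the form $1+O(1/d)$ \cite{Gruber}, as is
the top-dimensional exponent of any nilpotent group \cite{CSC}.  In the
final section of \cite{Pallier}, Pallier cites such computations as
evidence for a positive answer to the following question.

\begin{question}\label{q:main}
  For nilpotent groups of a fixed class, do the exponents $e_d$
  converge to $1$ as $d\to\infty$?
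\end{question}

We show that the answer is negative for every class $c\ge 2$.

\begin{thm}\label{thm:main}
  Let $c\ge 2$.  There are lattices $\Gamma_2$ and $\Gamma_3$ in
  metabelian Carnot groups of class $c$ such that for every $m\ge 2$,
  \begin{align*}
    \FV^{2m}_{(\Gamma_2)^m}(V)&\succsim
    \biggl(\frac{V}{(\log V)^{m-2}}\biggr)^{\frac{c+1}{2}},\\
    \FV^{2m+1}_{\Gamma_3\times(\Gamma_2)^{m-1}}(V)&\succsim
    V^{\frac{c+2}{3}}.
  \end{align*}
  The same bounds hold for the higher-order Dehn functions
  $\delta^{2m-1}$ and $\delta^{2m}$, respectively.
\end{thm}

Together with \eqref{eq:wenger}, this gives the order of magnitude of
the optimal exponent, uniformly in the class and the dimension.

\begin{cor}\label{cor:optimal}
  Let $e(c,d)$ be the supremum of $e_d(\Gamma)$ over all lattices
  $\Gamma$ in Carnot groups of class $c$.  For $c\ge 2$ and $d\ge 3$,
  $$\frac{c+2}{3}\le e(c,d)\le c+\frac{1}{1+c+\dots+c^{d-1}},$$
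  and $e(c,d)\ge (c+1)/2$ when $d$ is odd.
\end{cor}

We do not determine the exact value of $e(c,d)$.  Large exponents can,
however, occur in a fixed proportion of all the dimensions of a single
group, even in class $2$.

\begin{cor}\label{cor:single}
  For every $m\ge 2$, there is a finitely generated torsion-free
  nilpotent group $\Gamma$ of class $2$ and Hirsch length $7m+14$ such
  that $e_d(\Gamma)\ge 4/3$ for all $3\le d\le 2m$, and
  $e_d(\Gamma)\ge 3/2$ for all odd $d$ in this range.
\end{cor}

The usual way to bound a filling function of a Carnot group from below
is to rescale one fixed cycle and integrate a left-invariant form over
its fillings \cite{Burillo}.  We also use invariant forms, but our
cycles involve many scales at once.  In the simplest case, we start
with a group that has a closed invariant $2$-form $\omega$ and a
horizontal loop $Z$ enclosing one unit of $\omega$.  Scaling $Z$ by
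$2^{1/(c+1)}$ doubles the enclosed amount, and we choose the group so
that the scaled loop and $2Z$ cobound a \emph{horizontal} surface.  In
a product of such groups, these surfaces let us double the amount
enclosed in one factor while halving it in another.  We apply this to
the boundary of $2^n$ copies of a product of discs.  Each face is
pushed to a different part of the group, where its multiplicity is
absorbed by one large loop.  The resulting cycle still encloses $2^n$
units, but its mass is about $2^{2n/(c+1)}$, however many factors there
are.

Horizontal chains in jet groups, and telescoping sums of their
scalings, were used by Young to prove upper bounds on filling functions
\cite{YoungFING}; here they serve to build cycles that are hard to
fill.  The formula that combines the telescoping sums of the different
factors has the form of Smolyak's sparse-grid construction from
numerical integration \cite{Smolyak}.

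Section~\ref{sec:prelims} fixes notation and recalls how invariant
forms give lower bounds.  Section~\ref{sec:doubling} constructs the
factors and their horizontal chains.  Section~\ref{sec:products}
assembles the cycles and proves the results above.

\section{Preliminaries}\label{sec:prelims}

\subsection{Chains}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant
riemannian metric.  By a \emph{chain} in $G$ we mean a compactly
supported integral current \cite{FedFlem}.  We write $T(\omega)$ for
the integral of a form $\omega$ over a chain $T$, and $f_\sharp T$ for
the image of $T$ under a smooth map $f$.  Since $G$ is diffeomorphic to
a euclidean space, every cycle of positive dimension bounds a chain and
every closed form of positive degree is exact.

Products of groups carry the product metric.  If $S$ and $T$ are chains
in two groups, then $S\times T$ is a chain in their product, and
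\begin{gather}
  \partial(S\times T)=\partial S\times T+(-1)^{\dim S}S\times\partial T,
  \label{eq:prodBoundary}\\
  \mass(S\times T)=\mass S\cdot\mass T,\label{eq:prodMass}\\
  (S\times T)(\omega\wedge\omega')=S(\omega)\,T(\omega').
  \label{eq:prodForm}
\end{gather}
In the last formula, $\omega$ and $\omega'$ are pulled back from the
two factors and have degrees $\dim S$ and $\dim T$.  See
\cite[3.2.23 and 4.1.8]{Federer}.

\subsection{Filling functions}
Let $\Gamma$ be a lattice in $G$ and fix a smooth $\Gamma$-invariant
triangulation of $G$.  For $d\ge 1$, set
$$\FV^{d+1}_\Gamma(V):=\sup_{\mass P\le V}\ \inf_{\partial B=P}\mass B,$$
where $P$ ranges over integral simplicial $d$-cycles and $B$ over
integral simplicial $(d+1)$-chains.  We write $f\precsim g$ if there is
a $C$ such that $f(V)\le Cg(CV+C)+CV+C$ for all large $V$, and
$f\sim g$ if also $g\precsim f$.  Up to $\sim$, the function
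$\FV^{d+1}_\Gamma$ depends only on $\Gamma$.  The higher-order Dehn
function $\delta^d_\Gamma$ is defined in the same way, with maps of
$S^d$ and $D^{d+1}$ in place of cycles and chains.  It satisfies
\begin{equation}\label{eq:dehn}
  \delta^d_\Gamma\sim\FV^{d+1}_\Gamma\qquad\text{for }d\ge 3;
\end{equation}
see \cite[App.~2]{GroFRM} and \cite[Rem.~2.6]{BBFS}.

By the deformation theorem (\cite{FedFlem}; see also
\cite[Ch.~10]{ECHLPT}), there is a $C_0$ such that every $d$-cycle $A$
can be written as $A=P+\partial Q$, where $P$ is a simplicial cycle,
$Q$ is a chain, and $\mass P+\mass Q\le C_0\mass A$.  This leads to the
following standard estimate.

\begin{lemma}\label{lem:forms}
  Let $\Omega$ be a closed left-invariant $(d+1)$-form on $G$.  There
  is a $C>0$ such that every $(d+1)$-chain $W$ with
  $\mass\partial W\le V$ satisfies
  $$|W(\Omega)|\le C\FV^{d+1}_\Gamma(CV)+CV.$$
\end{lemma}
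\begin{proof}
  Write $\partial W=P+\partial Q$ as above, and let $B$ be a simplicial
  chain with $\partial B=P$.  Then $W-B-Q$ is a cycle.  The form
  $\Omega$ is exact, so $W(\Omega)=B(\Omega)+Q(\Omega)$.  Being
  left-invariant, $\Omega$ has constant comass $\|\Omega\|$, and
  therefore
  $$|W(\Omega)|\le\|\Omega\|(\mass B+C_0V).$$
  Take the infimum over $B$ and use $\mass P\le C_0V$.
\end{proof}

\subsection{Carnot groups}
The group $G$ is a \emph{Carnot group of class $c$} if its Lie algebra
is decomposed as $V_1\oplus\dots\oplus V_c$, with $V_c\ne 0$,
$[V_1,V_i]=V_{i+1}$ for $i<c$, and $[V_1,V_c]=0$.  For $t>0$, let $s_t$
be the automorphism of $G$ whose derivative multiplies $V_i$ by $t^i$.
A product of Carnot groups of class $c$ is a Carnot group of class $c$.

A smooth map to $G$ is \emph{horizontal} if its derivative takes values
in the left-invariant distribution determined by $V_1$.  A chain is
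\emph{horizontal} if it is an integer combination of images of compact
oriented manifolds, possibly with boundary, under horizontal maps.
Since $s_t$ multiplies the length of each horizontal vector by $t$, the
image of a horizontal $k$-chain $T$ under $s_t$ is horizontal, and
\begin{equation}\label{eq:scaling}
  \mass (s_t)_\sharp T=t^k\mass T.
\end{equation}

\section{Doubling cycles in jet groups}\label{sec:doubling}

Fix $c\ge 2$.  In this section we construct the groups that will serve
as factors.  We only need $k=2$ and $k=3$, but the construction is the
same for every $k$.

\begin{prop}\label{prop:block}
  Let $k\ge 2$ and $w=c+k-1$.  There is a metabelian Carnot group $G_k$
  of class $c$ with a lattice $\Gamma_k$ and a closed left-invariant
  $k$-form $\omega$, together with $(k-1)$-cycles $Z_0,Z_1,\dots$,
  $k$-chains $H_0,H_1,\dots$, and a constant $C$, with the following
  properties.  Setting $Z_{-1}=0$, we have for all $a\ge 0$
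  \begin{gather}
    \partial H_a=Z_a-2Z_{a-1},\label{eq:doubling}\\
    H_a(\omega)=\begin{cases}1&\text{if }a=0,\\0&\text{if }a\ge 1,\end{cases}
    \label{eq:charge}\\
    \mass Z_a\le C\,2^{a(k-1)/w},\qquad \mass H_a\le C\,2^{ak/w}.
    \label{eq:masses}
  \end{gather}
\end{prop}

The group $G_k$ consists of jets of divergence-free vector fields on
$\R^k$.  To a vector field $u=(u_1,\dots,u_k)$ we associate its flux
form
$$\beta_u:=\sum_{i=1}^k u_i\,\sigma_i,\qquad
\sigma_i:=(-1)^{i-1}dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_k.$$
The map $u\mapsto\beta_u$ identifies divergence-free fields with closed
$(k-1)$-forms.

Let $U_r$ be the space of divergence-free vector fields whose
components are homogeneous polynomials of degree $r$, and let
$U=U_0\oplus\dots\oplus U_{c-1}$.  This space is invariant under
translations.  Define $G_k$ to be $\R^k\times U$ with the
multiplication
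$$(x,p)(x',p'):=\bigl(x+x',\ p(\,\cdot+x')+p'\bigr).$$
This is a semidirect product of two vector groups, so it is metabelian.
The subspace $U$ is defined by rational linear equations, so the pairs
$(x,p)$ such that $x\in\Z^k$ and $p$ has integer coefficients form a
lattice $\Gamma_k$.  We regard each $p_i(0)$ as a function on $G_k$ and
define
$$\eta:=\sum_{i=1}^k p_i(0)\,\sigma_i,\qquad \omega:=d\eta.$$

\begin{lemma}\label{lem:group}
  The group $G_k$ is a Carnot group of class $c$, with
  $V_1=\R^k\oplus U_{c-1}$ and $V_i=U_{c-i}$ for $2\le i\le c$.  Its
  scalings are
  $$s_t(x,p)=\bigl(tx,\ t^cp(\,\cdot/t)\bigr).$$
  The form $\omega$ is left-invariant, and it vanishes on horizontal
  $k$-chains.
\end{lemma}
\begin{proof}
  The Lie algebra is $\R^k\oplus U$.  Both summands are abelian, and
  $[p,e_i]=\partial_ip$ for $p\in U$, where $e_1,\dots,e_k$ is the
  standard basis of $\R^k$.  Thus $[V_1,V_i]\subset V_{i+1}$ and
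  $[V_1,V_c]=0$.  To get equality in the first inclusion, we show that
  $\partial_1:U_{r+1}\to U_r$ is onto.  If $p\in U_r$, the Poincar\'e
  lemma gives $\beta_p=d\gamma$, where the coefficients of $\gamma$ are
  homogeneous polynomials of degree $r+1$.  Integrating them in $x_1$,
  we write $\gamma=\partial_1\gamma'$, where the coefficients of
  $\gamma'$ are homogeneous of degree $r+2$.  Then $d\gamma'=\beta_q$
  for some $q\in U_{r+1}$, and $\partial_1q=p$.  Since $U_0\ne 0$, the
  class is exactly $c$.  The displayed map is an automorphism which
  multiplies $\R^k$ by $t$ and $U_r$ by $t^{c-r}$, so it is $s_t$.

  Consider the $U$-valued $1$-form
  $$\theta:=dp-\sum_{j=1}^k(\partial_jp)\,dx_j$$
  on $G_k$.  Left multiplication by $(y,q)$ sends $(x,p)$ to
  $(y+x,\,q(\,\cdot+x)+p)$.  This adds
  $\sum_j(\partial_jq)(\,\cdot+x)\,dx_j$ both to $dp$ and to the sum
  being subtracted, so it preserves $\theta$.  It also preserves $dx$.
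  At the identity, $(dx,\theta)$ is the identity map of
  $\R^k\oplus U$, so $(dx,\theta)$ is the Maurer--Cartan form.  In
  particular, a tangent vector is horizontal exactly when $\theta$
  sends it into $U_{c-1}$.

  The components of $\theta$ in $U_0$ are the left-invariant forms
  $$\theta_i:=d\bigl(p_i(0)\bigr)-\sum_j(\partial_jp_i)(0)\,dx_j.$$
  They vanish on horizontal vectors because $c\ge 2$.  Since $p$ is
  divergence-free,
  $$\omega=\sum_i\theta_i\wedge\sigma_i
  +(\Div p)(0)\,dx_1\wedge\dots\wedge dx_k
  =\sum_i\theta_i\wedge\sigma_i.$$
  This proves both assertions about $\omega$.
\end{proof}

\begin{remark}
  A divergence-free polynomial field on $\R^2$ is a rotated gradient,
  so $G_2$ is the quotient of the jet group $J^c(\R^2)$ by its center.
  When $c=2$, the dimensions of $G_2$ and $G_3$ are $2+2+3=7$ and
  $3+3+8=14$.
\end{remark}

Let $u$ be a smooth divergence-free field on an open subset of $\R^k$.
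For $x$ in its domain, let $T_xu$ be the Taylor polynomial of order
$c-1$ of $y\mapsto u(x+y)$ at $y=0$.  The divergence of $T_xu$ is a
Taylor polynomial of $\Div u$, so $T_xu\in U$.  We may therefore define
$$j_u(x):=(x,T_xu)\in G_k.$$

\begin{lemma}\label{lem:jets}
  The map $j_u$ is horizontal and $j_u^*\eta=\beta_u$.  If $t>0$ and
  $u^t(x):=t^cu(x/t)$, then $s_t(j_u(x))=j_{u^t}(tx)$.
\end{lemma}
\begin{proof}
  We have
  $$(j_u^*\theta)(e_i)=T_x(\partial_iu)-\partial_i(T_xu).$$
  The two terms are the Taylor polynomials of $\partial_iu$ at $x$ of
  orders $c-1$ and $c-2$.  Their difference lies in $U_{c-1}$, so $j_u$
  is horizontal.  The second claim follows from $(T_xu)(0)=u(x)$, and
  the third from $(T_{tx}u^t)(y)=t^c(T_xu)(y/t)$.
\end{proof}

Write $B(q,r)$ for the closed ball in $\R^k$ with center $q$ and radius
$r$, with its standard orientation.  If $u$ is divergence-free near the
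boundary of a ball $D$, then
$$S(u,D):=(j_u)_\sharp\,\partial D$$
is a horizontal $(k-1)$-cycle.  We write $A\approx A'$ when $A-A'$ is
the boundary of a horizontal chain.  This is an equivalence relation,
and it is compatible with sums.

Let
$$v(x):=\frac{1}{\operatorname{area}(S^{k-1})}\,\frac{x}{|x|^k}$$
be the field of a unit point source, and let $v_q:=v(\,\cdot-q)$.  The
field $v_q$ is divergence-free away from $q$, and its flux through any
sphere enclosing $q$ is $1$.  The next lemma splits a multiple source
into unit sources by means of a horizontal chain.

\begin{lemma}\label{lem:split}
  Let $q_1,\dots,q_l$ be distinct points in the interior of
  $D=B(0,R)$.  For all sufficiently small $\epsilon>0$,
  $$S(lv,D)\approx\sum_{i=1}^lS\bigl(v_{q_i},B(q_i,\epsilon)\bigr).$$
\end{lemma}
\begin{proof}
  Let $b=\sum_iv_{q_i}$.  Choose pairwise disjoint open sets
  $N_0,\dots,N_l$, where $N_0$ is a thin spherical shell around
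  $\partial D$ and, for $i\ge 1$, $N_i\subset D$ is a ball centered at
  $q_i$.  For $i\ge 1$, the form $\beta_{v_{q_i}}-\beta_b$ extends to a
  smooth closed form on $N_i$, so it equals $d\gamma_i$ for some smooth
  form $\gamma_i$ on $N_i$.  On $N_0$, the closed form
  $\beta_{lv}-\beta_b$ has integral $l-l=0$ over $\partial D$, so it
  equals $d\gamma_0$ for some smooth $\gamma_0$.

  Let $\chi_i$ be a smooth function with compact support in $N_i$,
  equal to $1$ near $\partial D$ if $i=0$ and near $q_i$ if $i\ge 1$.
  Define a field $u$ on $\R^k\setminus\{q_1,\dots,q_l\}$ by
  $$\beta_u=\beta_b+\sum_{i=0}^ld(\chi_i\gamma_i).$$
  It is divergence-free, it equals $lv$ near $\partial D$, and it
  equals $v_{q_i}$ near $q_i$.  For small $\epsilon$, let $E$ be $D$
  with the interiors of the balls $B(q_i,\epsilon)$ removed.  The chain
  $(j_u)_\sharp E$ is horizontal by Lemma~\ref{lem:jets}, and its
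  boundary is $S(lv,D)-\sum_iS(v_{q_i},B(q_i,\epsilon))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
  Let $Z=S(v,B(0,1))$ and $t=2^{1/w}$.  The field $v$ is homogeneous of
  degree $1-k$, so $v^t=t^{c+k-1}v=2v$.  By Lemma~\ref{lem:jets},
  $$(s_t)_\sharp Z=S(2v,B(0,t)).$$
  Pick two distinct points $q_1,q_2$ in the interior of $B(0,t)$.  We
  apply Lemma~\ref{lem:split} first to both points and then to each
  point separately.  For small $\epsilon$, this gives
  $$S(2v,B(0,t))\approx\sum_{i=1}^2S\bigl(v_{q_i},B(q_i,\epsilon)\bigr)
  \approx 2S(v,B(0,t)).$$
  The image under $j_v$ of the shell $\{1\le|x|\le t\}$ shows that
  $S(v,B(0,t))\approx Z$.  Hence there is a horizontal $k$-chain $H$
  with
  $$\partial H=(s_t)_\sharp Z-2Z.$$

  Let $H_0$ be any chain with boundary $Z$, and put
  $$Z_a:=(s_{t^a})_\sharp Z\quad(a\ge 0),\qquad
  H_a:=(s_{t^{a-1}})_\sharp H\quad(a\ge 1).$$
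  Then \eqref{eq:doubling} holds.  By Stokes' theorem and
  Lemma~\ref{lem:jets},
  $$H_0(\omega)=Z(\eta)=\int_{\partial B(0,1)}\beta_v=1.$$
  For $a\ge 1$, the chain $H_a$ is horizontal, so $H_a(\omega)=0$ by
  Lemma~\ref{lem:group}.  This proves \eqref{eq:charge}.  Finally, $Z$
  and $H$ are horizontal, so \eqref{eq:scaling} gives \eqref{eq:masses}
  with $C=\max\{\mass Z,\mass H,\mass H_0\}$.
\end{proof}

\section{Cycles in products}\label{sec:products}

We now combine the chains of Proposition~\ref{prop:block} from several
factors.  Equation \eqref{eq:doubling} implies the telescoping identity
\begin{equation}\label{eq:telescope}
  \sum_{a=0}^r2^{r-a}\,\partial H_a=Z_r\qquad(r\ge 0).
\end{equation}
The terms with small $a$ have large multiplicity, but they cancel in
the sum.  The next proposition arranges for this cancellation to take
place in all the factors simultaneously.  Below, $a=(a_1,\dots,a_m)$
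denotes a tuple of nonnegative integers, and $|a|=a_1+\dots+a_m$.

\begin{prop}\label{prop:product}
  Let $k_1,\dots,k_m\ge 2$, let $w_i=c+k_i-1$ and $\rho_i=k_i/w_i$, and
  let $d=k_1+\dots+k_m-1$.  In $G=G_{k_1}\times\dots\times G_{k_m}$
  there are a closed left-invariant $(d+1)$-form $\Omega$ and
  $(d+1)$-chains $W_0,W_1,\dots$ such that $W_n(\Omega)=2^n$ and
  \begin{equation}\label{eq:productMass}
    \mass\partial W_n\le C\sum_{j=1}^m\ \sum_{|a|=n}
    2^{\rho_1a_1+\dots+\rho_ma_m}\,2^{-a_j/w_j},
  \end{equation}
  where $C$ does not depend on $n$.
\end{prop}
\begin{proof}
  Let $\omega_i$, $Z^i_r$, and $H^i_r$ be the form and the chains that
  Proposition~\ref{prop:block} provides in the $i$-th factor.  Set
  $\Omega=\omega_1\wedge\dots\wedge\omega_m$ and
  $$W_n:=\sum_{|a|\le n}2^{n-|a|}\,H^1_{a_1}\times\dots\times H^m_{a_m}.$$
  The coefficients are integers, so $W_n$ is a chain.  By
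  \eqref{eq:prodForm} and \eqref{eq:charge}, only the term $a=0$
  contributes to the integral of $\Omega$, and $W_n(\Omega)=2^n$.

  By \eqref{eq:prodBoundary}, we have
  $\partial W_n=\sum_j(-1)^{k_1+\dots+k_{j-1}}A_j$, where
  $$A_j=\sum_{|a|\le n}2^{n-|a|}\,
  H^1_{a_1}\times\dots\times\partial H^j_{a_j}\times\dots\times H^m_{a_m}.$$
  Fix the indices $a_i$ with $i\ne j$, and let
  $r=n-\sum_{i\ne j}a_i\ge 0$.  Then $a_j$ runs from $0$ to $r$ and the
  coefficient is $2^{r-a_j}$.  By \eqref{eq:telescope}, summing over
  $a_j$ leaves the single cycle $Z^j_r$ in the $j$-th factor.
  Therefore
  $$A_j=\sum_{|a|=n}
  H^1_{a_1}\times\dots\times Z^j_{a_j}\times\dots\times H^m_{a_m},$$
  where every coefficient is now $1$.  Applying \eqref{eq:prodMass} and
  \eqref{eq:masses} to each term gives \eqref{eq:productMass}.
\end{proof}

It remains to estimate the sum in \eqref{eq:productMass} for two
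choices of the $k_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  First let $k_1=\dots=k_m=2$, so that $d+1=2m$, and each $\rho_i$
  equals $\rho:=2/(c+1)$.  There are at most $(n+1)^{m-2}$ tuples with
  $|a|=n$ and a given value of $a_j$.  Summing the geometric series in
  $a_j$, we obtain a constant $C_1\ge 1$ such that
  $$\mass\partial W_n\le V_n:=C_1(n+1)^{m-2}\,2^{\rho n}.$$
  Given a large $V$, let $n$ be the largest integer with $V_n\le V$.
  Then $n\le\rho^{-1}\log_2V$, and $V<V_{n+1}$ implies that
  $$2^{\rho n}\ge\frac{V}{C_2(\log V)^{m-2}}$$
  for a constant $C_2$.  By Lemma~\ref{lem:forms},
  $$\biggl(\frac{V}{C_2(\log V)^{m-2}}\biggr)^{\frac{c+1}{2}}
  \le 2^n=W_n(\Omega)\le C\FV^{2m}_{(\Gamma_2)^m}(CV)+CV.$$
  This is the first bound.

  Next let $k_1=3$ and $k_2=\dots=k_m=2$, so that $d+1=2m+1$.  Now
  $\rho_1=3/(c+2)$, the other $\rho_i$ equal $\rho$, and
  $$\rho_1-\rho=\frac{c-1}{(c+1)(c+2)}>0.$$
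  There are at most $(r+1)^{m-2}$ tuples with $|a|=n$ and $a_1=n-r$, so
  $$\mass\partial W_n\le
  Cm\,2^{\rho_1n}\sum_{r=0}^\infty(r+1)^{m-2}\,2^{-(\rho_1-\rho)r}
  =:C_3\,2^{\rho_1n}.$$
  Given a large $V$, let $n$ be the largest integer with
  $C_32^{\rho_1n}\le V$.  Lemma~\ref{lem:forms} gives
  $$\frac12\biggl(\frac{V}{C_3}\biggr)^{\frac{c+2}{3}}\le 2^n\le
  C\FV^{2m+1}_{\Gamma_3\times(\Gamma_2)^{m-1}}(CV)+CV,$$
  which is the second bound.  In both cases $d\ge 3$, so the bounds on
  $\delta^d$ follow from \eqref{eq:dehn}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:optimal} and~\ref{cor:single}]
  The groups in Theorem~\ref{thm:main} are lattices in Carnot groups of
  class $c$, and $(c+1)/2>(c+2)/3>1$.  Every $d\ge 3$ is of the form
  $2m-1$ or $2m$ with $m\ge 2$.  This gives the lower bounds in
  Corollary~\ref{cor:optimal}, and the upper bound is
  \eqref{eq:wenger}.

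  For Corollary~\ref{cor:single}, take $c=2$ and
  $\Gamma=\Gamma_3\times(\Gamma_2)^m$, which has Hirsch length $7m+14$.
  For each $3\le d\le 2m$, the Lie group used above for $d$-cycles is a
  direct factor of $G_3\times(G_2)^m$.  Include the chains $W_n$ in the
  larger group and pull $\Omega$ back under the projection to this
  factor.  Neither $\mass\partial W_n$ nor $W_n(\Omega)$ changes, so
  Lemma~\ref{lem:forms} yields the same lower bounds for $\Gamma$.
\end{proof}

In particular, $e(c,d)\ge 4/3$ for all $c\ge 2$ and $d\ge 3$, so
Question~\ref{q:main} has a negative answer in every class except the
abelian one.

\end{document}
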